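\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathcal{T}_{\eps,p}}
\newcommand{\W}{\mathcal{W}_2^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Vanishing $L^p$ regularization in optimal transport:\\
arbitrary marginals and the boundary term}
\author{Claude}
\date{Autonomous unpublished manuscript}

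\begin{document}
\maketitle

\begin{abstract}
We study the excess of the $L^p$-regularized quadratic transport cost in $\R^d$
over the unregularized cost, as the regularization parameter $\eps$ tends to
$0$. Its leading term has order $\ell^2$, where $\ell=\eps^{1/(d(p-1)+2)}$. The
coefficient was known for absolutely continuous marginals with a $C^2$,
uniformly elliptic Brenier potential. When $d\ge2$ or $p<3$, we identify it for
arbitrary marginals, singular parts included, under a moment condition whose
exponent cannot be lowered. For regular data and $1<p\le2$ we also find the next
term. It is a positive integral over the boundary of the support, of order
$\ell^3$, and the remainder is $O(\ell^4)$. Both results cover quadratically
regularized optimal transport in every dimension.
\end{abstract}

\section{Introduction and main results}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments, and
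let $\Pi(\mu,\nu)$ be the set of their couplings. Their quadratic transport cost
is
\[
\W=\inf_{\pi\in\Pi(\mu,\nu)}\int\|x-y\|^2\dd\pi(x,y).
\]
In applications a convex penalty is usually added to this problem. The
Kullback--Leibler penalty \citep{Cuturi} produces couplings of full support, and
its effect on the cost was determined by \citet{Pal}. Power penalties produce
sparse couplings \citep{BSR}. For $1<p<\infty$ and $\eps>0$ they lead to
\begin{equation}\label{eq:primal}
\T=\inf\Big\{\iint\big(\|x-y\|^2h+\eps h^p\big)\dd\mu(x)\dd\nu(y):\
h\,(\mu\otimes\nu)\in\Pi(\mu,\nu)\Big\}.
\end{equation}
By weak compactness in $L^p$ and strict convexity there is a unique minimizer
$h_\eps$. The case $p=2$ is quadratically regularized optimal transport (QOT).
This paper describes $\T-\W$ as $\eps\to0$. We first introduce the two model
problems that provide the constants.

\subsection{On the Barenblatt profile and its half-space counterpart}

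Throughout the paper,
\[
q=\frac p{p-1},\qquad \gamma=\frac{p-1}{d(p-1)+2},\qquad
\ell=\eps^{\frac1{d(p-1)+2}},
\]
\[
\Psi(w)=\sup_{k\ge0}\,(wk-k^p)=(p-1)\Big(\frac{w_+}p\Big)^q,\qquad
\psi(w)=\Psi'(w)=\Big(\frac{w_+}p\Big)^{q-1}.
\]
The Barenblatt profile is $b(z)=\psi(R-\|z\|^2)$, where $R$ makes $b$ a
probability density on $\R^d$. Up to a change of time unit, $\ell^{-d}b(z/\ell)$
is the source solution at time $\eps$ of the porous medium equation
$\partial_tu=\Delta u^p$; see \citet{Vazquez}. The number $R$ and the energy
$K_{d,p}=\int(\|z\|^2b+b^p)\dd z$ are
\begin{equation}\label{eq:constants}
R=\Big(\frac{p^{q-1}\,\Gamma(q+d/2)}{\pi^{d/2}\,\Gamma(q)}\Big)^{2\gamma},
\qquad K_{d,p}=\frac{d(p-1)+2}{d(p-1)+2p}\,R .
\end{equation}

Near the boundary of a support the profile no longer fits, and $\R^d$ has to be
replaced by a half-space. For a bounded continuous $V:[0,\infty)\to\R$ such that
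$V-R/2$ is integrable, put
\[
E_V(t)=2V(t)-\int_{\{z_d>-t\}}\Psi\big(V(t)+V(t+z_d)-\|z\|^2\big)\dd z .
\]
This is the dual energy at depth $t$. The excess energy per unit of boundary is
\begin{equation}\label{eq:B}
B_{d,p}=\sup_V\int_0^\infty\big(E_V(t)-K_{d,p}\big)\dd t .
\end{equation}
For $p\le2$, Lemma~\ref{lem:profile} shows that the supremum is attained and
that $0<B_{d,p}<\infty$. We have no closed formula for it.

\subsection{Assumptions and main results}

\citet{ZMMS} proposed the Barenblatt profile as an approximation of the QOT
coupling, and \citet{EN} found the order $\ell^2$ of the excess cost. The limit
of $\ell^{-2}(\T-\W)$ was first studied by \citet{GGM}. They take $p=2$,
H\"older densities bounded below on bounded domains with a cone condition, and a
uniformly convex $C^{2,\alpha}$ Brenier potential.

The strongest result we know is that of \citet{CGN}. It covers every $p>1$, for
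absolutely continuous marginals whose Brenier potential is in $C^2(\R^d)$ with
Hessian bounded above and below by positive constants. To obtain a finite limit
it also requires moments of order larger than $2$ if $p\le2$, and continuous
densities bounded below on bounded Lipschitz domains if $p>2$. The hypothesis on
the potential already fails when $\mu$ is Gaussian and $\nu$ is uniform on a
ball, or when the support of $\mu$ is connected and that of $\nu$ is not.
\citet{GN} expand the QOT potentials to order $\ell^2$, for smooth densities on
uniformly convex domains, and identify their boundary layer. We know of no
earlier rate of convergence, and of no second term, for the cost.

Our first result assumes nothing about the potential and does not need
densities. Fix an optimal plan $\pi_0$ for $\W$. Let
\[
\rho_0(x)=\lim_{r\to0}\frac{\mu(\B(x,r))}{|\B(x,r)|},\qquad
\rho_1(y)=\lim_{r\to0}\frac{\nu(\B(y,r))}{|\B(y,r)|}.
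\]
These limits exist in $(0,\infty]$ for $\mu$-a.e.\ $x$ and $\nu$-a.e.\ $y$. They
are the usual densities on the absolutely continuous parts and equal $\infty$ on
the singular parts. With $\infty^{-\gamma}=0$, define
\[
\mathcal J=\int\big(\rho_0(x)\rho_1(y)\big)^{-\gamma}\dd\pi_0(x,y).
\]

\begin{Assumption}\label{ass:1}
One of the following holds.
\begin{enumerate}
\item[(a)] We have $d\ge2$ or $p<3$, and $\mu,\nu$ have finite moments of some
order $\kappa\ge2$ with
\[
\kappa>\kappa_*:=\frac{2d(p-1)}{(d-2)(p-1)+2}=\frac{2\gamma d}{1-2\gamma}.
\]
\item[(b)] The plan $\pi_0$ has compact support, and there is $c>0$ such that
$\pi_0(\B(z,r))\ge cr^d$ for all $z\in\operatorname{supp}\pi_0$ and $r\le1$.
\end{enumerate}
\end{Assumption}

For $p<2$ we have $\kappa_*<2$, so (a) always holds. For $p=2$ it asks for a
moment of order larger than $2$. Alternative (b) is only needed when $d=1$ and
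$p\ge3$.

\begin{Theorem}\label{thm:first}
Let $1<p<\infty$. If Assumption~\ref{ass:1} holds, then $\mathcal J<\infty$ and
\begin{equation}\label{eq:first}
\lim_{\eps\to0^+}\frac{\T-\W}{\ell^2}=K_{d,p}\,\mathcal J .
\end{equation}
Without Assumption~\ref{ass:1}, the lower limit is still at least
$K_{d,p}\mathcal J\in[0,\infty]$.
\end{Theorem}

This contains the theorem of \citet{CGN} on $L^p$ penalties, since their
hypotheses for $p>2$ imply (b). The exponent $\kappa_*$ cannot be lowered when
$p\ge2$; see Remark~\ref{rem:sharp}. For QOT the constant is\footnote{This
agrees with \citet{CGN}. The constant printed in the arXiv version of
\citet{GGM} has $d$ in place of the factor $(d+2)/(d+4)$.}
\[
K_{d,2}=\frac{d+2}{d+4}
\Big(\frac{d(d+2)}{\mathcal H^{d-1}(\mathcal S^{d-1})}\Big)^{\frac2{d+2}} .
\]

If both marginals have densities, then $\pi_0$ is induced by the gradient of a
convex function $\varphi$ \citep{Brenier}. The Monge--Amp\`ere equation holds
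$\mu$-a.e.\ with the Alexandrov Hessian \citep{McCann}. For $p=2$ this gives
$\mathcal J=\int\rho_0^{d/(d+2)}(\det\nabla^2\varphi)^{1/(d+2)}\dd x$, a weighted
affine surface area of the graph of $\varphi$. For such marginals the minimizer
itself has the Barenblatt shape. Write
\[
D(x,y)=\varphi(x)+\varphi^*(y)-\ip xy,\qquad
\lambda(x)=\big(\rho_0(x)\,\rho_1(\nabla\varphi(x))\big)^{-\gamma/2}.
\]

\begin{Corollary}\label{cor:shape}
Let Assumption~\ref{ass:1} hold and let $\mu,\nu$ be absolutely continuous.
Then, as $\eps\to0$,
\[
\int\Big|h_\eps(x,y)-\ell^{-d}\psi\big(R\lambda(x)^2-2\ell^{-2}D(x,y)\big)\Big|
\dd\nu(y)\longrightarrow0\qquad\text{in $\mu$-measure.}
\]
\end{Corollary}

For $p=2$ and smooth data on uniformly convex domains, a locally uniform
statement of this kind is proved in \citet{GN}. Our second theorem goes one order
beyond \eqref{eq:first}, and here regularity is required.

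\begin{Assumption}\label{ass:2}
For some $\alpha\in(0,1]$ the following hold.
\begin{enumerate}
\item The measure $\mu$ is carried by a bounded open set $\Omega$ with $C^2$
boundary, and has a positive density $\rho_0\in C^{0,\alpha}(\overline\Omega)$.
\item We have $\nu=(\nabla\varphi)_\#\mu$, where $\varphi$ is of class
$C^{2,\alpha}$ on a convex open set containing $\overline\Omega$, and
$H=\nabla^2\varphi$ is positive definite there.
\end{enumerate}
\end{Assumption}

By \citet{Caffarelli} and \citet{Urbas}, this holds with $\alpha=1$ for smooth
positive densities on the closures of smooth, bounded, uniformly convex domains.

\begin{Theorem}\label{thm:second}
Let $1<p\le2$, let Assumption~\ref{ass:2} hold, and let $n$ be the unit normal
of $\partial\Omega$. Then
\[
\T-\W=K_{d,p}\,\ell^2\int_\Omega\lambda^2\rho_0\dd x
+B_{d,p}\,\ell^3\int_{\partial\Omega}\lambda^3\sqrt{\ip n{H^{-1}n}}\,\rho_0
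\dd\mathcal H^{d-1}+O(\ell^{2+2\alpha}).
\]
\end{Theorem}

Thus \eqref{eq:first} holds with rate $\ell^{\min(2\alpha,1)}$, and for
$\alpha>1/2$ the exact rate is $\ell$. For example, if $\mu=\nu$ is uniform on
$\Omega$, the QOT cost has an expansion in volume and perimeter:
\[
\mathcal T_{\eps,2}=K_{d,2}\,(\eps|\Omega|)^{\frac2{d+2}}
+B_{d,2}\,\frac{\mathcal H^{d-1}(\partial\Omega)}{|\Omega|}\,
(\eps|\Omega|)^{\frac3{d+2}}+O\big(\eps^{\frac4{d+2}}\big).
\]

We now outline the proofs. For Theorem~\ref{thm:first} we parametrize the graph
of $\partial\varphi$ by $s=x+y$, following \citet{Minty}. This device was used by
\citet{CPT} and \citet{EN} to find orders of magnitude. In the variable $s$ both
marginals are Lipschitz images of one measure $\sigma$, and Rademacher's theorem
replaces the regularity of $\varphi$. The lower bound uses the dual test function
of \citet{GGM}, but one point at a time, so that Fatou's lemma applies.

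The upper bound uses symmetric self-couplings, as in \citet{GGM}. As in
\citet{CGN}, we first build a subcoupling from Barenblatt profiles and then
complete it by blocks. Our blocks are adapted to a local length scale of
$\sigma$, which a maximal inequality controls for any measure. The statement is
modeled on Zador's theorem in quantization, where singular parts also do not
contribute; see \citet{GL}.

For Theorem~\ref{thm:second} we use one boundary-layer potential for both bounds.
When $p=2$ it is the local part of the expansion of \citet{GN}. The duality gap
is quadratic in the error on the marginals, and the errors of first order in the
dual functional cancel by symmetry. This is why the remainder is
$\ell^{2+2\alpha}$ rather than $\ell^{2+\alpha}$.

Section~\ref{sec:notation} contains the auxiliary results.
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds in
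Theorem~\ref{thm:first}, and Section~\ref{sec:boundary} proves
Theorem~\ref{thm:second}.

\section{Notation and auxiliary results}\label{sec:notation}

We write $\B(x,r)$ for the closed ball, $|A|$ for the Lebesgue measure of $A$ and
$\mathbf 1_A$ for its indicator. We abbreviate $K=K_{d,p}$. The positive
constants $c,C$ may change from line to line and never depend on $\eps$.
Rademacher's theorem, the area formula, the differentiation of measures and
Besicovitch's covering theorem are used in their standard forms; see \citet{EG}.

For $k\ge0$ and $w\in\R$ let $\mathcal G(k,w)=k^p-wk+\Psi(w)$. Then
$\mathcal G\ge0$, with equality exactly when $k=\psi(w)$. Since
$\eps=\ell^{d(p-1)+2}$, for all $h\ge0$ and all real $a,\Lambda$ we have
\begin{equation}\label{eq:fenchel}
\ell^{-2}(\Lambda h+\eps h^p)=ah-\ell^{-d}\Psi(w)+\ell^{-d}\mathcal G(\ell^dh,w),
\qquad w=a-\ell^{-2}\Lambda .
\end{equation}

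\subsection{Optimal transport background}

There is a proper lower semicontinuous convex function $\varphi$, with
$\varphi\in L^1(\mu)$ and $\varphi^*\in L^1(\nu)$, such that $\pi_0$ is
concentrated on the graph of $\partial\varphi$
\citep[Theorems~2.9 and~2.12]{Villani}. The function
$D(x,y)=\varphi(x)+\varphi^*(y)-\ip xy$ is nonnegative and vanishes on that
graph. Hence
\begin{equation}\label{eq:excess}
\int\|x-y\|^2\dd\pi-\W=2\int D\dd\pi\qquad\text{for all }\pi\in\Pi(\mu,\nu).
\end{equation}

Let $P=(\Id+\partial\varphi)^{-1}$ and $Q=\Id-P$. By \citet{Minty} and
\citet{Moreau}, these maps are monotone and $1$-Lipschitz on $\R^d$, and
$s\mapsto(P(s),Q(s))$ is a bijection onto the graph of $\partial\varphi$, with
inverse $(x,y)\mapsto x+y$. Moreover $Q=\nabla\Phi$, where
$\Phi=\varphi\circ P+\|Q\|^2/2$. Let $\sigma$ be the law of $x+y$ under $\pi_0$.
Then
\[
(P,Q)_\#\sigma=\pi_0,\qquad P_\#\sigma=\mu,\qquad Q_\#\sigma=\nu .
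\]

Write $\sigma=f\dd s+\sigma^{\rm s}$, with $\sigma^{\rm s}$ singular. Fix a Borel
set $S$ of full Lebesgue measure, with $\sigma^{\rm s}(S)=0$, such that at every
$s\in S$ the map $P$ is differentiable, $f(s)<\infty$, and
\begin{equation}\label{eq:lebesgue}
\int_{\B(s,r)}|f-f(s)|\dd s'+\sigma^{\rm s}(\B(s,r))=o(r^d)\qquad(r\to0).
\end{equation}
On $S$ the matrix $M=\nabla P$ is symmetric and $0\le M\le\Id$. We put
$G=M(\Id-M)$. In the variable $s$ the cost becomes
$\Lambda(s,s')=2D(P(s),Q(s'))$. Its symmetric part is
\begin{equation}\label{eq:sym}
\bar\Lambda(s,s')=\frac{\Lambda(s,s')+\Lambda(s',s)}2
=\ip{P(s)-P(s')}{Q(s)-Q(s')}\le\frac{\|s-s'\|^2}4 .
\end{equation}

\begin{Lemma}\label{lem:local}
Let $s\in S$. There is $c_s>0$ such that the following hold.
\begin{enumerate}
\item Both $\Lambda(s,s+z)$ and $\bar\Lambda(s,s+z)$ equal
$\ip z{G(s)z}+o(\|z\|^2)$ as $z\to0$.
\item If $\det M(s)>0$, then $\|P(s+z)-P(s)\|\ge c_s\min(\|z\|,1)$ for all $z$.
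The same holds for $Q$ if $\det(\Id-M(s))>0$.
\item If $\det G(s)>0$, then $\Lambda(s,s+z)\ge c_s\min(\|z\|^2,1)$ for all $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Proof of 1.} For $\bar\Lambda$ use \eqref{eq:sym}. Let $s'=s+z$. From
$\varphi^*(Q(s'))=\ip{P(s')}{Q(s')}-\varphi(P(s'))$ and
$\varphi\circ P=\Phi-\|Q\|^2/2$ we get
\begin{align*}
\Lambda(s,s')&=2\big[\Phi(s)-\Phi(s')+\ip{Q(s')}z\big]-\|Q(s')-Q(s)\|^2\\
&=2\int_0^1\ip{Q(s+z)-Q(s+\tau z)}z\dd\tau-\|Q(s+z)-Q(s)\|^2 .
\end{align*}
With $N=\Id-M(s)$ this is $\ip z{(N-N^2)z}+o(\|z\|^2)$, and $N-N^2=G(s)$.

\emph{Proof of 2.} For a unit vector $e$, the function
$r\mapsto\ip{P(s+re)-P(s)}e$ is nondecreasing. It is at least $cr$ for small
$r$, uniformly in $e$. The argument for $Q$ is the same.

\emph{Proof of 3.} Put $x=P(s)$, $y=Q(s+z)$ and $\bar s=x+y$. The subgradient
inequalities for $\varphi$ at $P(\bar s)$ and for $\varphi^*$ at $Q(\bar s)$ give
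\[
D(x,y)\ge\ip{x-P(\bar s)}{Q(\bar s)-y}=\|P(s)-P(\bar s)\|^2,
\]
an inequality due to \citet{Carlier}. Since $\bar s-s=Q(s+z)-Q(s)$, it remains to
apply point 2 to $P$ and then to $Q$.
\end{proof}

\begin{Lemma}\label{lem:J}
For $\sigma$-a.e.\ $s$, the quantity $(\rho_0(P(s))\rho_1(Q(s)))^{-\gamma}$
equals $(\det G(s)/f(s)^2)^\gamma$ if $s\in S$, and $0$ otherwise. In particular,
\[
\mathcal J=\int_{S\cap\{f>0\}}f^{1-2\gamma}(\det G)^\gamma\dd s .
\]
\end{Lemma}

\begin{proof}
Let $S_0=\{s\in S:\det M(s)>0\}$. By the area formula, $P(\R^d\setminus S_0)$ is
Lebesgue null, so $P_\#(\sigma|_{\R^d\setminus S_0})$ is singular. By
Lemma~\ref{lem:local}, $P$ is injective on $S_0$. The area formula then shows
that $P_\#(\sigma|_{S_0})$ has density $(f/\det M)\circ P^{-1}$ on $P(S_0)$.
These two measures therefore form the Lebesgue decomposition of $\mu$. So,
$\sigma$-a.e., $\rho_0\circ P$ equals $f/\det M$ on $S_0$ and $\infty$ elsewhere.
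Apply the same argument to $Q$ and $\Id-M$, and multiply.
\end{proof}

\subsection{Properties of the profiles}

\begin{Proposition}\label{prop:integrals}
Let $\theta>0$ and let $A$ be positive definite. Put
$a=(\det A/\theta^2)^\gamma$, $w(z)=aR-\ip z{Az}$ and $b_{\theta,A}=\psi(w)$.
Then
\[
\theta\int b_{\theta,A}\dd z=1,\qquad
\theta\int\big(\ip z{Az}\,b_{\theta,A}+b_{\theta,A}^p\big)\dd z
=aR-\theta\int\Psi(w)\dd z=aK .
\]
\end{Proposition}

\begin{proof}
Since $2(q-1)+d=1/\gamma$, the substitution $z=\sqrt a\,A^{-1/2}z'$ reduces the
claim to $\theta=1$ and $A=\Id$. A beta integral gives the value of $R$ in
\eqref{eq:constants}. From $\mathcal G(b,w)=0$ we get
$\|z\|^2b+b^p=Rb-\Psi(w)$. Finally, $q\Psi(w)=wb$, and an integration by parts
gives $d\int\Psi(w)=2\int\|z\|^2b$. Hence $\int\Psi(w)=2R/(d+2q)$, which gives
the value of $K$.
\end{proof}

The next lemma is used only in Section~\ref{sec:boundary}. For $p=2$ the function
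$U/2$ is the half-space profile constructed and studied by \citet{GN}. We give a
direct proof for all $p\le2$.

\begin{Lemma}\label{lem:profile}
Let $1<p\le2$. There is a Lipschitz function $U:[0,\infty)\to\R$ with
$\inf U>0$ such that
\begin{equation}\label{eq:halfspace}
\int_{\{z_d>-t\}}\psi\big(U(t)+U(t+z_d)-\|z\|^2\big)\dd z=1\qquad(t\ge0),
\end{equation}
and $|U(t)-R/2|+|U'(t)|\le Ce^{-ct}$ for a.e.\ $t$. It attains the supremum in
\eqref{eq:B}, and
\[
B_{d,p}\ge\int(z_d)_+\Psi(R-\|z\|^2)\dd z>0 .
\]
\end{Lemma}

\begin{proof}
Let $\chi(a)=\int_{\R^{d-1}}\psi(a-\|z'\|^2)\dd z'$, with $\chi=\psi$ if $d=1$.
It is a positive multiple of $a_+^{q-1+(d-1)/2}$, so it is convex and locally
Lipschitz because $q\ge2$. With $w(t,t')=U(t)+U(t')-(t-t')^2$, equation
\eqref{eq:halfspace} reads $\int_0^\infty\chi(w(t,t'))\dd t'=1$.

\emph{Step 1: a bounded interval.} Let $I=[0,N]$ with $N\ge1$. For $V\in C(I)$
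define $\mathcal KV$ by
\[
\int_I\chi\big(\mathcal KV(t)+V(t')-(t-t')^2\big)\dd t'=1 .
\]
The map $\mathcal K$ reverses order, and $\mathcal K(V+a)=\mathcal KV-a$ for
constants $a$. It is therefore continuous for the uniform norm. Each
$\mathcal KV$ is $2N$-Lipschitz. Apply Schauder's theorem to
$V\mapsto\mathcal KV-\mathcal KV(0)$ on the set of $2N$-Lipschitz functions
vanishing at $0$. This gives $V$ and $a$ with $\mathcal KV=V+a$, and then
$U=V+a/2$ satisfies $\mathcal KU=U$. The function $F(t)=t^2-U(t)$ is convex,
because its epigraph is the convex set
$\{(t,a):\int_I\chi(2tt'-a-F(t'))\dd t'\le1\}$.

\emph{Step 2: bounds independent of $N$.} Let $m=\max U=U(t_0)$. Each
$w(t,\cdot)$ is positive somewhere, so $m>0$ and $U\ge-m$. Also $w(t,t')>0$
forces $|t-t'|<\sqrt{2m}$.

Take $t,\tilde t\in I$. The integrals of $\chi(w(t,\cdot))$ and
$\chi(w(\tilde t,\cdot))$ are equal, so there is $t'$ with $w(\tilde t,t')>0$
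and $w(\tilde t,t')\ge w(t,t')$. This gives
\[
U(t)-U(\tilde t)\le(t-t')^2-(\tilde t-t')^2
\le|t-\tilde t|\big(|t-\tilde t|+2\sqrt{2m}\big).
\]
By subdivision, $U$ is $2\sqrt{2m}$-Lipschitz. Hence $w(t_0,t')\ge m$ for
$|t'-t_0|\le\sqrt m/4$, so that $\chi(m)\min(\sqrt m/4,1/2)\le1$. Thus $m$ is
bounded independently of $N$. By the Arzel\`a--Ascoli theorem we may let
$N\to\infty$. We obtain a bounded Lipschitz solution $U$ of \eqref{eq:halfspace}
for which $F$ is convex.

\emph{Step 3: positivity.} Suppose that $U(t)\le0$, that is, $w(t,t)\le0$. Since
$w(t,\cdot)$ is concave, $\{w(t,\cdot)>0\}$ is a nonempty interval lying on one
side of $t$. Pick $\tilde t$ in it. The function
$t'\mapsto w(\tilde t,t')-w(t,t')$ is affine with slope $2(\tilde t-t)$, and it
is positive at $t'=t$. It is therefore positive on the whole interval. Then
$\int\chi(w(\tilde t,\cdot))>\int\chi(w(t,\cdot))$, a contradiction. So $U>0$.

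\emph{Step 4: decay.} Let $v=U-R/2$ and $w_\infty(t,t')=R-(t-t')^2$. Then
\[
\chi(w)-\chi(w_\infty)=j(t,t')\big(v(t)+v(t')\big),\qquad
j=\int_0^1\chi'\big(w_\infty+\tau(w-w_\infty)\big)\dd\tau .
\]
The kernel $j$ is symmetric, nonnegative and bounded. It vanishes for
$|t-t'|\ge L$, for some $L\ge\sqrt R$. Using small values of $\tau$, we see that
$j\ge c$ for $|t-t'|\le\sqrt R/2$.

For $t\ge L$, both $\chi(w(t,\cdot))$ and $\chi(w_\infty(t,\cdot))$ have integral
$1$ over $[0,\infty)$. So $\int j(t,t')(v(t)+v(t'))\dd t'=0$. Multiply by $v(t)$
and integrate over $J=[t_1,t_2]$, where $t_1\ge L$ and $t_2-t_1$ is a multiple of
$\sqrt R/2$. By symmetry,
\[
\frac12\iint_{J\times J}j\,\big(v(t)+v(t')\big)^2
\le C\int_{t_1-L}^{t_1+L}v^2+C\int_{t_2-L}^{t_2+L}v^2 .
\]
For any interval $I$ we have $\iint_{I\times I}(v(t)+v(t'))^2\ge2|I|\int_Iv^2$.
Cutting $J$ into intervals of length $\sqrt R/2$, we find that the left side
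above is at least $c\int_Jv^2$. As $v$ is bounded, it follows that $v\in L^2$.
Let $t_2\to\infty$ and put $Y(t)=\int_t^\infty v^2$. Then
\[
Y(t_1+L)\le Y(t_1)\le C\big(Y(t_1-L)-Y(t_1+L)\big),
\]
so $Y$ decays exponentially. So does $v$, being Lipschitz. With Step~3 this gives
$\inf U>0$. By the convexity of $F$, we have
$v(t\pm\tau)\le v(t)\pm\tau v'(t)+\tau^2$ for a.e.\ $t\ge1$ and all
$\tau\in(0,1]$. Hence $|v'(t)|\le\tau+Ce^{-ct}/\tau$, and we take
$\tau=e^{-ct/2}$.

\emph{Step 5: optimality.} Let $V$ be admissible in \eqref{eq:B} and put
$g=V-U\in L^1$. By the convexity of $\Psi$,
\[
E_V(t)-E_U(t)\le2g(t)-\int_0^\infty\chi(w(t,t'))\big(g(t)+g(t')\big)\dd t' .
\]
The right side has integral zero, by \eqref{eq:halfspace} and the symmetry of
$w$. So $U$ is a maximizer. For $V\equiv R/2$, Proposition~\ref{prop:integrals}
gives $E_V(t)-K=\int_{\{z_d\le-t\}}\Psi(R-\|z\|^2)\dd z$. Integrating in $t$
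gives the lower bound on $B_{d,p}$.
\end{proof}

\section{Lower bound}\label{sec:lower}

This section uses only the finiteness of the second moments.

\begin{Lemma}\label{lem:lower}
We have $\liminf_{\eps\to0^+}\ell^{-2}(\T-\W)\ge K\mathcal J$.
\end{Lemma}

\begin{proof}
We argue along an arbitrary sequence $\eps\to0$. Define
\[
X_\eps(s)=\ell^{-2}\int\big(2D(P(s),y)\,h_\eps(P(s),y)
+\eps h_\eps(P(s),y)^p\big)\dd\nu(y)\ge0 .
\]
By \eqref{eq:excess}, $\ell^{-2}(\T-\W)=\int X_\eps\dd\sigma$. For
$\sigma$-a.e.\ $s$ we have $\int h_\eps(P(s),y)\dd\nu(y)=1$ along the whole
sequence. Fix such an $s\in S$ with $f(s)>0$ and $\det G(s)>0$. Put
\[
a(s)=\big(\det G(s)/f(s)^2\big)^\gamma,\qquad
w_\eps(s')=a(s)R-\ell^{-2}\Lambda(s,s').
\]
Since $\nu=Q_\#\sigma$, identity \eqref{eq:fenchel} gives
\begin{equation}\label{eq:pointwise}
X_\eps(s)=a(s)R-\ell^{-d}\int\Psi(w_\eps)\dd\sigma
+\ell^{-d}\int\mathcal G\big(\ell^dh_\eps(P(s),Q(s')),w_\eps(s')\big)\dd\sigma(s').
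\end{equation}
By Lemma~\ref{lem:local}, for small $\eps$ the set $\{w_\eps>0\}$ lies in a ball
$\B(s,C_s\ell)$, and $w_\eps(s+\ell z)\to a(s)R-\ip z{G(s)z}$ locally uniformly
in $z$. With \eqref{eq:lebesgue} and Proposition~\ref{prop:integrals}, we obtain
\begin{equation}\label{eq:twolimits}
a(s)R-\ell^{-d}\int\Psi(w_\eps)\dd\sigma\to Ka(s),\qquad
\ell^{-d}\int\psi(w_\eps)\dd\sigma\to1 .
\end{equation}
As $\mathcal G\ge0$, we conclude that $\liminf X_\eps(s)\ge Ka(s)$. At all other
points set $a(s)=0$ and use $X_\eps\ge0$. By Lemma~\ref{lem:J},
$\int a\dd\sigma=\mathcal J$, and Fatou's lemma finishes the proof.
\end{proof}

\section{Upper bound}\label{sec:upper}

By a \emph{kernel} we mean a symmetric Borel function
$k:\R^d\times\R^d\to[0,\infty)$ whose \emph{defect}
$\xi(s)=1-\int k(s,s')\dd\sigma(s')$ is nonnegative. Its energy is
\[
\mathbb H_\eps(k)=\iint\big(\bar\Lambda k+\eps k^p\big)\dd\sigma\dd\sigma .
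\]
If $\xi=0$, the image of $k\,(\sigma\otimes\sigma)$ under
$(s,s')\mapsto(P(s),Q(s'))$ belongs to $\Pi(\mu,\nu)$. Its density with respect
to $\mu\otimes\nu$ is a conditional expectation of $k$. Jensen's inequality,
\eqref{eq:excess} and the symmetry of $k$ then give
\begin{equation}\label{eq:selfcoupling}
\T-\W\le\mathbb H_\eps(k)\qquad\text{whenever }\xi=0 .
\end{equation}
We first bound the price of removing a defect. We then construct a kernel with
the right energy and a small defect.

\subsection{A local length scale}

Spreading the mass at $s$ over $\B(s,r)$ costs about $r^2$ in transport and
$\eps\,\sigma(\B(s,r))^{1-p}$ in penalty. The two costs balance at
\[
r_\eps(s)=\min\big\{r>0:\ r^2\sigma(\B(s,r))^{p-1}\ge\eps\big\}.
\]
The minimum exists because the balls are closed. We have $r_\eps\ge\sqrt\eps$,
and $r_\eps$ is $1$-Lipschitz because $\B(s,r)\subset\B(s',r+\|s-s'\|)$.

\begin{Lemma}\label{lem:scale}
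Let Assumption~\ref{ass:1} hold. There is $F\in L^1(\sigma)$ such that
$r_\eps^2\le\ell^2F$ for all $\eps\le2^{1-p}$. Moreover, $r_\eps/\ell\to0$ holds
$\sigma^{\rm s}$-a.e.
\end{Lemma}

\begin{proof}
For $0<r<r_\eps(s)$ we have $r^2\sigma(\B(s,r))^{p-1}<\eps$, which can be written
as
\begin{equation}\label{eq:scale}
\frac r\ell<\Big(\frac{r^d}{\sigma(\B(s,r))}\Big)^\gamma .
\end{equation}
On the support of $\sigma$ we have $r_\eps\to0$, and
$r^d/\sigma(\B(s,r))\to0$ as $r\to0$ for $\sigma^{\rm s}$-a.e.\ $s$. Taking
$r=r_\eps(s)/2$ proves the second claim.

Choose $r_0\ge1$ with $\sigma(\B(0,r_0))\ge1/2$. For $\eps\le2^{1-p}$ we have
$r_\eps(s)\le\|s\|+r_0$. So \eqref{eq:scale} gives $r_\eps^2\le\ell^2F$ with
\[
F=\Theta^{2\gamma},\qquad
\Theta(s)=\sup_{0<r<\|s\|+r_0}\frac{r^d}{\sigma(\B(s,r))} .
\]
In case (b), $\Theta$ is bounded on the support of $\sigma$, and we are done.

In case (a) we have $2\gamma<1$, and $\sigma$ has a finite moment of order
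$\kappa$. Let $A_0=\B(0,r_0)$ and $A_j=\B(0,2^jr_0)\setminus\B(0,2^{j-1}r_0)$ for
$j\ge1$. Each $s\in A_j$ with $\Theta(s)>t$ is the center of a ball
$\B(s,r)\subset\B(0,3\cdot2^jr_0)$ of $\sigma$-measure less than $r^d/t$.
Besicovitch's theorem provides a subcover whose overlap is bounded in terms of
$d$. Therefore $\sigma(A_j\cap\{\Theta>t\})\le C2^{jd}/t$, and
\[
\int_{A_j}F\dd\sigma
\le2\gamma\int_0^\infty t^{2\gamma-1}\min\Big(\sigma(A_j),\frac{C2^{jd}}t\Big)\dd t
\le C\,2^{2\gamma dj}\,\sigma(A_j)^{1-2\gamma}.
\]
Since $\sigma(A_j)\le C2^{-j\kappa}$ and $\kappa(1-2\gamma)>2\gamma d$, these
bounds are summable.
\end{proof}

\subsection{Valid coupling from a kernel with a defect}

\begin{Lemma}\label{lem:cells}
For each $\eps>0$ there are a countable Borel partition $(I_i)$ of $\R^d$ and
points $s_i$ such that, for all $s\in I_i$,
\[
\|s-s_i\|\le6r_\eps(s),\qquad \eps\,\sigma(I_i)^{1-p}\le36\,r_\eps(s)^2 .
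\]
\end{Lemma}

\begin{proof}
Write $r=r_\eps$. We select pairwise disjoint balls of the form $\B(s,2r(s))$,
starting with the smallest. For $j=0,1,\dots$ in turn, we add to the balls
already chosen a maximal family of such balls with
$2^j\sqrt\eps\le r(s)<2^{j+1}\sqrt\eps$. Let $s_i$ be the chosen centers and
$r_i=r(s_i)$. By maximality, every $s$ has an index $i$ with $r_i\le2r(s)$ and
$\|s-s_i\|\le2r(s)+2r_i\le6r(s)$. Let $i(s)$ be the first index with
$r_i\le2r(s)$ and $\|s-s_i\|\le6r(s)$.

Put $s$ in $I_i$ if $s\in\B(s_i,r_i)$. If $s$ lies in none of these balls, put it
in $I_{i(s)}$. We claim that $r_i\le6r(s)$ and $\|s-s_i\|\le6r(s)$ for all
$s\in I_i$. This is clear if $i=i(s)$. Otherwise $\|s-s_i\|\le r_i$, and by
disjointness
\[
2r_i<\|s_i-s_{i(s)}\|\le r_i+6r(s),
\]
which proves the claim. Finally, $I_i\supset\B(s_i,r_i)$ gives
$\eps\sigma(I_i)^{1-p}\le r_i^2$.
\end{proof}

\begin{Lemma}\label{lem:completion}
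For every kernel $k$ with defect $\xi$ and every $\eta\in(0,1)$,
\[
\T-\W\le\mathbb H_\eps(k)+72\int r_\eps^2\,\big(\eta+\eta^{1-2p}\xi\big)\dd\sigma .
\]
\end{Lemma}

\begin{proof}
Let $v=1+(\eta^{-1}-1)\xi\ge1$. With the cells of Lemma~\ref{lem:cells}, define
\[
k_1(s,s')=\sum_i\frac{v(s)v(s')}{\int_{I_i}v\dd\sigma}\,
\mathbf 1_{I_i}(s)\mathbf 1_{I_i}(s').
\]
Then $\int k_1(s,s')\dd\sigma(s')=v(s)$, so $(1-\eta)k+\eta k_1$ is a kernel with
zero defect. By \eqref{eq:selfcoupling} and convexity,
$\T-\W\le\mathbb H_\eps(k)+\eta\,\mathbb H_\eps(k_1)$.

On $I_i\times I_i$, \eqref{eq:sym} gives
$\bar\Lambda(s,s')\le18(r_\eps(s)^2+r_\eps(s')^2)$. Hence
$\iint\bar\Lambda k_1\dd\sigma\dd\sigma\le36\int r_\eps^2v\dd\sigma$. Using
$v\ge1$ and the Cauchy--Schwarz inequality,
\[
\eps\iint k_1^p\dd\sigma\dd\sigma
\le\sum_i\eps\,\sigma(I_i)^{-p}\Big(\int_{I_i}v^p\dd\sigma\Big)^2
\le\sum_i\eps\,\sigma(I_i)^{1-p}\int_{I_i}v^{2p}\dd\sigma
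\le36\int r_\eps^2v^{2p}\dd\sigma .
\]
It remains to note that $v\le v^{2p}\le1+\eta^{-2p}\xi$, by convexity in
$\xi\in[0,1]$.
\end{proof}

\subsection{Limit for arbitrary marginals}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Lemma~\ref{lem:lower} gives the lower bound. Let Assumption~\ref{ass:1} hold.
Lemma~\ref{lem:completion} with $k=0$ and Lemma~\ref{lem:scale} show that
$\T-\W=O(\ell^2)$. Hence $\mathcal J<\infty$.

Fix $\eta,\vartheta\in(0,1)$ and $N\ge1$. Let
\[
S_N=\{s\in S:\ \|s\|\le N,\ 1/N\le f(s)\le N\}.
\]
For $s\in S_N$ put $A(s)=G(s)+\vartheta\Id$ and $b_s=b_{f(s),A(s)}$, as in
Proposition~\ref{prop:integrals}. The functions $b_s$ are even, uniformly
bounded, and supported in one ball $\B(0,L)$. We symmetrize them by taking a
minimum, as in the Metropolis rule:
\[
k_\eps(s,s')=\ell^{-d}\,
\frac{\min\{f(s)b_s(z),\,f(s')b_{s'}(z)\}}{\max\{f(s),f(s')\}},\qquad
z=\frac{s'-s}\ell,
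\]
for $s,s'\in S_N$, and $k_\eps=0$ elsewhere. Since
$k_\eps(s,s')f(s')\le\ell^{-d}f(s)b_s(z)$ and $\sigma^{\rm s}(S_N)=0$, this is a
kernel. Call its defect $\xi_\eps$.

Translations are continuous in $L^1$. Apply this to $\mathbf 1_{S_N}$,
$\mathbf 1_{S_N}f$ and $\mathbf 1_{S_N}A$, and recall that $b_{\theta,A}(z)$ is
continuous in $(\theta,A,z)$. We obtain
\[
\ell^dk_\eps(s,s+\ell z)\to b_s(z),\qquad
(\mathbf 1_{S_N}f)(s+\ell z)\to f(s)
\]
in measure on $S_N\times\B(0,L)$. By Lemma~\ref{lem:local},
$\ell^{-2}\bar\Lambda(s,s+\ell z)\to\ip z{G(s)z}$ pointwise on this set. All
three families are bounded there, the last one by \eqref{eq:sym}. Bounded
convergence gives $\int_{S_N}\xi_\eps\dd\sigma\to0$ and
\[
\ell^{-2}\mathbb H_\eps(k_\eps)\to
\int_{S_N}f(s)^2\int\big(\ip z{G(s)z}\,b_s+b_s^p\big)\dd z\dd s
\le K\int_{S_N}f^{1-2\gamma}\det(G+\vartheta\Id)^\gamma\dd s .
\]
The inequality uses $G\le A$ and Proposition~\ref{prop:integrals}.

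By Lemma~\ref{lem:scale} and dominated convergence, both
$\ell^{-2}\int_{S_N}r_\eps^2\xi_\eps\dd\sigma$ and
$\ell^{-2}\int r_\eps^2\dd\sigma^{\rm s}$ tend to $0$. So
Lemma~\ref{lem:completion} yields
\begin{multline*}
\limsup_{\eps\to0^+}\frac{\T-\W}{\ell^2}
\le K\int_{S_N}f^{1-2\gamma}\det(G+\vartheta\Id)^\gamma\dd s\\
+72\,\eta\int F\dd\sigma+72\,\eta^{1-2p}\int_{\R^d\setminus S_N}Ff\dd s .
\end{multline*}
Let $\vartheta\to0$, then $N\to\infty$, then $\eta\to0$. By Lemma~\ref{lem:J},
the right side tends to $K\mathcal J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
We use the notation of Section~\ref{sec:lower}. By Lemma~\ref{lem:J},
$a(s)=\lambda(P(s))^2>0$ for $\sigma$-a.e.\ $s$. We know that $X_\eps\ge0$, that
$\liminf X_\eps\ge Ka$, and that
$\int X_\eps\dd\sigma\to K\int a\dd\sigma<\infty$. Hence $X_\eps\to Ka$ in
$L^1(\sigma)$, and every sequence $\eps\to0$ has a subsequence along which the
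convergence holds a.e. At a point $s$ of convergence, \eqref{eq:twolimits} shows
that the last term of \eqref{eq:pointwise} tends to $0$.

Write $k_\eps=\ell^dh_\eps(P(s),Q(\cdot))$. By strict convexity and superlinear
growth, for each $\eta>0$ there is $C_\eta$ such that
$|k-\psi(w)|\le\eta+C_\eta\mathcal G(k,w)$ for all $k\ge0$ and
$0\le w\le a(s)R$. Since $\sigma(\{w_\eps>0\})=O(\ell^d)$, it follows that
\[
\ell^{-d}\int_{\{w_\eps>0\}}|k_\eps-\psi(w_\eps)|\dd\sigma\to0 .
\]
Now $\ell^{-d}\int k_\eps\dd\sigma=1$ and
$\ell^{-d}\int\psi(w_\eps)\dd\sigma\to1$. So the integral over $\{w_\eps\le0\}$
tends to $0$ as well.
\end{proof}

\begin{Remark}[The moment exponent]\label{rem:sharp}
We adapt a lacunary example from quantization theory \citep{GL}. Let
$\mu=\nu=\sum_{j\ge1}m_j\delta_{2^je_1}$, so that $\W=\mathcal J=0$. A coupling
either moves half of the mass $m_j$ by at least $2^{j-1}$, or leaves half of it
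in place. Therefore
\[
\T\ge c\sum_j\min\big(4^jm_j,\ \eps\,m_j^{2-p}\big).
\]
For $p=2$ take $m_j$ proportional to $4^{-j}/(j\log^2(j+1))$. The second moment
is finite, but at $\eps=4^jm_j$ we get
$\ell^{-2}\T\ge cj\eps^{d/(d+2)}\to\infty$. For $p>2$ and $2\gamma<1$, take $m_j$
proportional to $j2^{-j\kappa_*}$. All moments of order less than $\kappa_*$ are
finite, but at $\eps=4^jm_j^{p-1}$ we get
$\ell^{-2}\T\ge cj^{1-2\gamma}\to\infty$. In both cases \eqref{eq:first} fails.
We do not treat the endpoint $\kappa=\kappa_*$ for $p>2$.
\end{Remark}

\section{The boundary term}\label{sec:boundary}

In this section $1<p\le2$, Assumption~\ref{ass:2} holds and $\eps$ is small. Note
that $\psi$ is locally Lipschitz. After shrinking the convex set on which
$\varphi$ is given, we have $c\,\Id\le H\le C\,\Id$ on it. We extend $\varphi$ by
$+\infty$ outside its closure.

The map $\nabla\varphi$ is injective, so we can write $y=\nabla\varphi(x')$. By
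\eqref{eq:excess},
\begin{equation}\label{eq:pullback}
\T-\W=\inf\Big\{\iint(\Lambda_1h+\eps h^p)\dd\mu\dd\mu:\
h\,(\mu\otimes\mu)\in\Pi(\mu,\mu)\Big\},
\end{equation}
where $\Lambda_1(x,x')=2D(x,\nabla\varphi(x'))$. Let $\Lambda_2$ be the symmetric
part of $\Lambda_1$. Taylor's formula gives
\[
\Lambda_i(x,x+z)=\int_0^1\ip z{H(x+\tau z)z}\,m_i(\tau)\dd\tau,\qquad
m_1(\tau)=2\tau,\quad m_2(\tau)=1 .
\]
The function $a=\lambda^2=(\det H/\rho_0^2)^\gamma$ is positive and
$\alpha$-H\"older on $\overline\Omega$.

\subsection{The candidate potential}

Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$.
Choose $\delta_0>0$ so that $\delta$ is $C^2$ on $\{|\delta|\le2\delta_0\}$. For
$x\in\overline\Omega$ with $\delta(x)<\delta_0$, put
\[
n=\nabla\delta,\qquad \omega=\lambda\sqrt{\ip n{H^{-1}n}},\qquad
t(x)=\frac{\delta(x)}{\ell\,\omega(x)} .
\]
Elsewhere in $\Omega$ put $t(x)=\infty$. With $U$ from Lemma~\ref{lem:profile}
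and $U(\infty)=R/2$, the candidate is
\[
u(x)=a(x)\,U(t(x)).
\]
It satisfies $c\le u\le C$. For $x\in\Omega$ and
$z\in Z(x)=\{z:x+\ell z\in\Omega\}$, define
\[
w_i(x,z)=u(x)+u(x+\ell z)-\ell^{-2}\Lambda_i(x,x+\ell z),\qquad i=1,2 .
\]
The corresponding dual functionals are
\[
\Gamma_i=2\int u\dd\mu-\int_\Omega\int_{Z(x)}\Psi(w_i(x,z))\,
\rho_0(x)\rho_0(x+\ell z)\dd z\dd x .
\]

We compare $w_i$ with two functions whose coefficients are frozen at $x$:
\[
w^\infty(x,z)=aR-\ip z{Hz},\qquad
w^0(x,z)=a\Big[U(t)+U\Big(t+\frac{\ip nz}\omega\Big)\Big]-\ip z{Hz}.
\]
The second is defined on $Z^0(x)=\{z:\delta(x)+\ell\ip nz>0\}$. If
$\delta(x)\ge\delta_0$, we set $Z^0(x)=\R^d$ and $w^0=w^\infty$.

Substitute $z=\lambda H^{-1/2}Oz'$, where $O$ is orthogonal and sends $e_d$ to
the direction of $H^{-1/2}n$. Then $\ip nz=\omega z_d'$ and
$\ip z{Hz}=a\|z'\|^2$. By \eqref{eq:halfspace} and
Proposition~\ref{prop:integrals}, with $E_U(\infty)=K$,
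\begin{equation}\label{eq:frozen}
\rho_0(x)\int_{Z^0(x)}\psi(w^0)\dd z=1,\qquad
2u(x)-\rho_0(x)\int_{Z^0(x)}\Psi(w^0)\dd z=a(x)E_U(t(x)).
\end{equation}

There is $L$, independent of $\eps$, such that $w_i$, $w^0$ and $w^\infty$ are
negative for $\|z\|\ge L$. From now on $z$ is restricted to $\B(0,L)$, and
$Z(x)$ and $Z^0(x)$ are intersected with this ball.

\begin{Lemma}\label{lem:freeze}
Let $\zeta(x)=e^{-c\delta(x)/\ell}$ with $c$ small enough. The following hold
uniformly in $x\in\Omega$.
\begin{enumerate}
\item $|Z(x)\triangle Z^0(x)|\le C\ell$, and both sets equal $\B(0,L)$ if
$\delta(x)>L\ell$.
\item For $z\in Z(x)\cap Z^0(x)$ we have $w^0=w^\infty+O(\zeta)$ and
$w_i=w^0+\theta_i+O(\ell^\alpha\zeta)$, where
\[
\theta_i=\frac R2\big(a(x+\ell z)-a(x)\big)
-\int_0^1\ip z{(H(x+\tau\ell z)-H(x))z}\,m_i(\tau)\dd\tau=O(\ell^\alpha).
\]
\item $\int_{Z(x)}\psi(w_2(x,z))\,\rho_0(x+\ell z)\dd z=1+O(\ell^\alpha)$.
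\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x'=x+\ell z$. Near $\partial\Omega$ we have
$\delta(x')=\delta(x)+\ell\ip nz+O(\ell^2)$. So $Z\triangle Z^0$ lies in a slab
of width $C\ell$, which proves point 1.

The first estimate in point 2 follows from the decay of $U-R/2$. For the second,
suppose first that $\delta(x)\ge\delta_0/2$. Then every value of $U$ involved is
$R/2+O(\zeta^2)$, and $\zeta\le C\ell$, so the estimate holds. If
$\delta(x)<\delta_0/2$, put $\tilde t=t(x)+\ip nz/\omega(x)$. As $\omega$ is
$\alpha$-H\"older, $t(x')=\tilde t+O(\ell^\alpha(1+t(x)))$. Both $t(x')$ and
$\tilde t$ are at least $c\delta(x)/\ell-C$. Write
\begin{multline*}
u(x')-a(x)U(\tilde t)=\frac R2\big(a(x')-a(x)\big)\\
+\big(a(x')-a(x)\big)\Big(U(t(x'))-\frac R2\Big)
+a(x)\big(U(t(x'))-U(\tilde t)\big).
\end{multline*}
The last two terms are $O(\ell^\alpha\zeta)$, by the decay of $U-R/2$ and of
$U'$. This proves point 2.

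Point 3 follows from points 1 and 2, the first identity in \eqref{eq:frozen}, and
the regularity of $\psi$ and $\rho_0$.
\end{proof}

\subsection{Expansion of the dual functionals}

\begin{Lemma}\label{lem:dual}
For $i=1,2$,
\[
\Gamma_i=K\int_\Omega a\rho_0\dd x
+\ell\,B_{d,p}\int_{\partial\Omega}a\,\omega\,\rho_0\dd\mathcal H^{d-1}
+O(\ell^{2\alpha}).
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: linearization.} The function $\Psi$ is locally $C^{1,1}$. By
Lemma~\ref{lem:freeze}, on $Z(x)\cap Z^0(x)$,
\begin{multline*}
\Psi(w_i)\rho_0(x+\ell z)=\Psi(w^0)\rho_0(x)+\psi(w^\infty)\,\theta_i\,\rho_0(x)\\
+\Psi(w^\infty)\big(\rho_0(x+\ell z)-\rho_0(x)\big)
+O(\ell^{2\alpha}+\ell^\alpha\zeta).
\end{multline*}
Integrate against $\rho_0(x)\dd z\dd x$. We have $\int_\Omega\zeta\le C\ell$, and
the set of $(x,z)$ with $z\in Z(x)\triangle Z^0(x)$ has measure $O(\ell^2)$. Both
$\ell^{1+\alpha}$ and $\ell^2$ are at most $\ell^{2\alpha}$. With
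\eqref{eq:frozen} we get
\[
\Gamma_i=\int_\Omega aE_U(t)\rho_0\dd x-\mathbb L_i+O(\ell^{2\alpha}),
\]
where $\mathbb L_i$ is the integral of the second and third terms of the
expansion over $x\in\Omega$ and $z\in Z(x)$.

\emph{Step 2: cancellation.} The term $\mathbb L_i$ is a finite sum of averages,
over $\tau\in[0,1]$, of integrals of the form
\[
\mathbb I=\int_\Omega\int_{Z(x)}g(x,z)\big(\phi(x+\tau\ell z)-\phi(x)\big)\dd z\dd x .
\]
Here $\phi$ is an entry of $H$, or else $\tau=1$ and $\phi$ is $a$ or $\rho_0$.
The function $g$ is bounded, even in $z$, and $\alpha$-H\"older in $x$ uniformly
in $z$.

Replace the condition $x+\ell z\in\Omega$ by $x+\tau\ell z\in\Omega$. This only
affects points with $\delta(x)\le L\ell$, so it changes $\mathbb I$ by
$O(\ell^{1+\alpha})$. The new domain of integration is invariant under the
measure-preserving involution $(x,z)\mapsto(x+\tau\ell z,-z)$. The new integral
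therefore equals
\[
\frac12\iint\big(g(x,z)-g(x+\tau\ell z,z)\big)
\big(\phi(x+\tau\ell z)-\phi(x)\big)\dd z\dd x=O(\ell^{2\alpha}).
\]
Hence $\mathbb L_i=O(\ell^{2\alpha})$.

\emph{Step 3: the layer.} By Lemma~\ref{lem:profile}, $E_U$ is Lipschitz and
$|E_U(t)-K|+|E_U'(t)|\le Ce^{-ct}$ a.e. On $\{0<\delta<\delta_0\}$ use the
coordinates $x=\bar x+\delta\,n(\bar x)$ with $\bar x\in\partial\Omega$. Their
Jacobian is $1+O(\delta)$. Replacing $a$, $\rho_0$ and $\omega$ by their values
at $\bar x$, and the Jacobian by $1$, changes $a\rho_0(E_U(t)-K)$ by
$O(\delta^\alpha e^{-c\delta/\ell})$. Thus
\[
\int_\Omega a\rho_0\big(E_U(t)-K\big)\dd x
=\int_{\partial\Omega}a\rho_0\int_0^\infty
\Big(E_U\Big(\frac\delta{\ell\omega}\Big)-K\Big)\dd\delta\dd\mathcal H^{d-1}
+O(\ell^{1+\alpha}).
\]
By Lemma~\ref{lem:profile}, the inner integral equals $\ell\omega B_{d,p}$.
\end{proof}

\subsection{Matching bounds}

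\begin{proof}[Proof of Theorem~\ref{thm:second}]
By Lemma~\ref{lem:dual} it suffices to show that
\[
\Gamma_1\le\ell^{-2}(\T-\W)\le\Gamma_2+C\ell^{2\alpha}.
\]
Let $h$ be admissible in \eqref{eq:pullback}, and now regard $w_i$ as a function
of $(x,x')$. Integrating \eqref{eq:fenchel}, with $u(x)+u(x')$ in place of $a$,
gives
\begin{equation}\label{eq:gap}
\ell^{-2}\iint(\Lambda_ih+\eps h^p)\dd\mu\dd\mu
=\Gamma_i+\ell^{-d}\iint\mathcal G(\ell^dh,w_i)\dd\mu\dd\mu .
\end{equation}
With $i=1$ this proves the lower bound.

For the upper bound, start from the symmetric function $k=\psi(w_2)$. By
Lemma~\ref{lem:freeze},
\[
\xi(x):=1-\ell^{-d}\int k(x,x')\dd\mu(x')=O(\ell^\alpha)
\]
uniformly in $x$. Since $u\ge c$, there is $\vartheta>0$ such that $c\le k\le C$
whenever $\|x-x'\|\le2\vartheta\ell$. Take a maximal $\vartheta\ell$-separated
subset of $\Omega$ and the associated partition $(I_j)$ of $\Omega$ by nearest
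point. The cells have diameter at most $2\vartheta\ell$. As $\partial\Omega$ is
$C^2$, they satisfy $c\ell^d\le\mu(I_j)\le C\ell^d$.

Let $\bar\xi_j$ be the $\mu$-average of $\xi$ over $I_j$, and define
\[
k'(x,x')=\sum_j\frac{\ell^d}{\mu(I_j)}\big(\xi(x)+\xi(x')-\bar\xi_j\big)
\mathbf 1_{I_j}(x)\mathbf 1_{I_j}(x').
\]
This function is symmetric, $|k'|\le C\ell^\alpha$, and
$\ell^{-d}\int k'(x,x')\dd\mu(x')=\xi(x)$. For small $\eps$, the function
$h=\ell^{-d}(k+k')$ is therefore nonnegative and admissible in
\eqref{eq:pullback}. Being symmetric, it has the same cost for $\Lambda_1$ and
for $\Lambda_2$.

Outside $\bigcup_jI_j\times I_j$ we have $\mathcal G(k+k',w_2)=0$. On this set,
which has $\mu\otimes\mu$-measure at most $C\ell^d$, we have $w_2=pk^{p-1}$ and
\[
\mathcal G(k+k',w_2)=(k+k')^p-k^p-pk^{p-1}k'\le C\ell^{2\alpha}.
\]
Now \eqref{eq:gap} with $i=2$ gives the upper bound.
\end{proof}

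\end{document}
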